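\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[margin=2.3cm,a4paper]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\NC}{\mathit{NC}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{Rem}[theo]{Remark}

\title[Cancellation of Free Cumulants in Arbitrary Degree]{Sums of Commutators and Cancellation of Free Cumulants in Arbitrary Degree}
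\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a nonconstant noncommutative polynomial of arbitrary degree is a univariate polynomial in one sum of commutators $\sum_{i<j}a_{ij}[X_i,X_j]$ if and only if it has any of these properties:
\begin{itemize}
\item strong cancellation of odd free cumulants,
\item strong cancellation of the free cumulants of a single order $r\ge2$,
\item equal moments at $\bY+\bZ$ and $\bY-\bZ$ whenever the tuple $\bY$ is free from the tuple $\bZ$.
\end{itemize}
For quadratic forms the first characterization is due to Ejsmont and Lehner. The proof rests on a transitive space of matrices attached to a linearization of the polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Free cumulants are the natural coordinates of free probability. Every moment of a polynomial in noncommutative random variables is given by a universal formula in their joint free cumulants, and usually cumulants of all orders appear in these formulas. Nica and Speicher \cite{NS98} discovered an exception: the law of the commutator of two free variables depends only on their even cumulants. Arizmendi, Hasebe and Sakuma \cite{AHS} used this to show that the commutator preserves free infinite divisibility.

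Ejsmont and Lehner \cite{EL17,EL21} studied the phenomenon for quadratic forms. They observed that in a sum of commutators $Q=\sum_{i<j}a_{ij}[X_i,X_j]$ all odd joint cumulants cancel even if the variables are not free, and called this \emph{strong cancellation}. Their main theorem \cite[Theorem~4.4]{EL21} says that no other selfadjoint quadratic form has this property. It also says that for quadratic forms the property is equivalent to each of three conditions on free families: cancellation of odd cumulants, preservation of free infinite divisibility, and symmetry of the law.

Beyond quadratic forms these conditions are no longer equivalent. The iterated commutator $[[X_1,X_2],X_3]$ cancels odd cumulants for free families, but not strongly \cite{EL21}. Zhao \cite[Theorem~17.7 and Corollary~17.8]{Zhao} recently disproved \cite[Conjecture~5.2]{EL17} by constructing homogeneous polynomials which cancel odd cumulants and do not preserve free infinite divisibility. Such examples exist in every degree at least three for identically distributed free families, and in degree six for arbitrary free families. Further classes of polynomials with freely infinitely divisible values were found in \cite{PS,KPZ}. We are not aware of an explicit description of the polynomials with strong cancellation in any degree above two.

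Here we give this description in all degrees (Theorem~\ref{thm:main}). \emph{A polynomial exhibits strong cancellation of odd cumulants if and only if it equals $p(Q)$, where $Q$ is a sum of commutators and $p$ is a polynomial in one variable.} Neither homogeneity nor selfadjointness is assumed. The conclusion even follows from a much weaker hypothesis, namely that the cumulants of \emph{one} order $r\ge2$ cancel. So cumulants of even order never cancel, and if those of one odd order $r\ge3$ do, then so do all odd cumulants. The restriction $r\ge2$ cannot be removed. We do not classify the polynomials satisfying the three conditions on free families; Remark~\ref{rem:free} shows that the same description fails for each of them.

The proof passes from the polynomial to an irreducible tuple of matrices. Cancellation turns into a trace identity on the space of values of the rotation invariant polynomials at this tuple. In Section~\ref{sec:rigid} we show that this space is transitive and use transitivity to solve the identity. Section~\ref{sec:main} contains the main result and its consequences.

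\section{Preliminaries}

\subsection{Basic Notation and Terminology}
Let $\cR=\C\langle X_1,\dots,X_n\rangle$, with the involution determined by $X_i^*=X_i$. For a word $w=i_1\dots i_m$ in the letters $1,\dots,n$ we put $|w|=m$ and $X_w=X_{i_1}\cdots X_{i_m}$. The same notation is used for tuples of operators. For a polynomial or formal power series $F$ we denote by $F_m$ its homogeneous part of degree $m$ and by $F(0)$ its constant term. The highest homogeneous part of a nonzero polynomial is $F_\tp$.

Polynomials and power series have no zero divisors, and the product of homogeneous polynomials is their tensor product. In particular, if $FH=F'H'\ne0$ with homogeneous factors and $\deg H=\deg H'$, then $F$ is proportional to $F'$ and $H$ to $H'$.

By a \emph{sum of commutators} we always mean a quadratic form
\[
Q=\sum_{i,j=1}^na_{ij}X_iX_j=\sum_{i<j}a_{ij}[X_i,X_j],\qquad a_{ij}=-a_{ji}\in\C .
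\]
A \emph{family} is a tuple $\bY=(Y_1,\dots,Y_n)$ of selfadjoint elements of a von Neumann algebra with a faithful normal tracial state. Its members need not be free.

\subsection{Free Cumulants}
We refer to \cite{NS06} for the lattice $\NC(m)$ of noncrossing partitions and for free cumulants. A function $\kappa$ on nonempty words is \emph{cyclic} if it is invariant under rotation of words. The moment-cumulant formula
\begin{equation}\label{eq:mc}
\tau_\kappa(1)=1,\qquad \tau_\kappa(X_w)=\sum_{\pi\in\NC(|w|)}\ \prod_{S\in\pi}\kappa(w|_S)
\end{equation}
is a bijection between cyclic functions and unital tracial linear functionals on $\cR$. If $\tau_\kappa$ is the joint distribution of a family $\bY$, then $\kappa(i_1\dots i_m)=K_m(Y_{i_1},\dots,Y_{i_m})$.

We regard the $\kappa(w)$ as independent variables, one for each rotation class. Then $\tau_\kappa(F)$ is a polynomial in these variables, the \emph{universal formula} for the expectation of $F\in\cR$. It is determined by its values on families.

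\begin{lemm}\label{lem:dense}
A polynomial in the variables $\kappa(w)$ which vanishes at the cumulants of every family is zero.
\end{lemm}

\begin{proof}
As \eqref{eq:mc} is a triangular polynomial change of variables, we may argue with moments. Consider the set of moment vectors of all families, indexed by the rotation classes of words of length $1,\dots,m$. Direct sums show that this set is convex.

It lies in no complex affine hyperplane. Indeed, an affine relation between normalized traces of words which holds for all selfadjoint matrices holds for all complex matrices, and hence in each degree separately. Given $w=i_1\dots i_k$, let $Y_i$ be the sum of the $k\times k$ matrix units in the positions $(j,j+1)$, taken modulo $k$, with $i_j=i$. A word of length $k$ in these matrices has nonzero trace exactly when it is a rotation of $w$. So the relation is trivial.

Our set therefore contains a real simplex whose vertices form a complex affine basis. No nonzero polynomial vanishes on such a simplex.
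\end{proof}

\subsection{Cancellation of Cumulants}
\begin{defi}
Let $P\in\cR$. We say that \emph{the cumulants of order $r$ cancel in $P$} if no variable $\kappa(w)$ with $|w|=r$ occurs in any of the polynomials $\tau_\kappa(P^k)$, $k\ge1$. If this holds for every odd $r$, then $P$ exhibits \emph{strong cancellation of odd cumulants}.
\end{defi}

The moments and the free cumulants of $P$ are polynomials in each other, so this agrees with the definition in \cite{EL21}. We use the following part of the main theorem of that paper.

\begin{theo}[{\cite[Theorem~4.4]{EL21}}]\label{thm:EL}
Every sum of commutators exhibits strong cancellation of odd cumulants.
\end{theo}

The theorem is stated there for selfadjoint $Q$, that is, for purely imaginary $a_{ij}$. The complex case follows, because the coefficients of $\tau_\kappa(Q^k)$ are polynomials in $(a_{ij})_{i<j}$.

\subsection{Deletion and Rotation of Letters}
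Let $\rho_i$ be the linear map on power series which deletes the last letter of a monomial if this letter is $X_i$, and annihilates all other monomials. Let $\lambda_i$ do the same with the first letter. Then $\rho_i\lambda_j=\lambda_j\rho_i$ and
\begin{equation}\label{eq:leibniz}
\rho_i(FH)=F\,\rho_iH+H(0)\rho_iF,\qquad \lambda_i(FH)=(\lambda_iF)H+F(0)\lambda_iH .
\end{equation}
If $q(0)=0$ and $\gamma=(1-q)^{-1}$, then $\gamma=1+\gamma q=1+q\gamma$ gives
\begin{equation}\label{eq:resolvent}
\rho_i\gamma=\gamma\,\rho_iq,\qquad \lambda_i\gamma=(\lambda_iq)\gamma .
\end{equation}

The cyclic symmetrization is the linear map $N:\cR\to\cR$ with $N(1)=0$ and
\[
N(X_{i_1}\cdots X_{i_m})=\sum_{j=1}^mX_{i_j}\cdots X_{i_m}X_{i_1}\cdots X_{i_{j-1}} .
\]
A rotation of a product of two monomials cuts at most one of them. Hence $N(FH)\in\cR F\cR+\cR H\cR$, and
\begin{equation}\label{eq:ideal}
N(I^2)\subseteq I\quad\text{for every two-sided ideal $I$ of $\cR$.}
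\end{equation}
For a tuple of matrices $A=(A_1,\dots,A_n)$ we define the linear space
\[
\cM(A)=\{N(F)(A): F\in\cR\}.
\]

\section{A trace identity for irreducible tuples}\label{sec:rigid}

Throughout this section $B=(B_1,\dots,B_n)$ is a tuple of operators, not all zero, on a finite dimensional complex vector space $W$. We assume that it is irreducible, i.e., that $0$ and $W$ are its only common invariant subspaces. By Burnside's theorem every operator on $W$ is a polynomial in $B$. Put
\[
\cB=\lin\{B_1,\dots,B_n\},\qquad \cM=\cM(B),\qquad \cL=\C1+\cM .
\]
We write elements $u\in W$ as columns and $\varphi\in W^*$ as rows, so that $\varphi u$ is a number and $u\varphi$ an operator. By irreducibility, $\cB u\neq0$ for $u\ne0$ and $\varphi\cB\ne0$ for $\varphi\ne0$. Our goal is the following statement.

\begin{prop}\label{prop:rigid}
Let $r\ge2$. Suppose that for all $y_1,\dots,y_r\in\cB$
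\begin{equation}\label{eq:T}
\Tr(y_1G\,y_2G\cdots y_rG)\quad\text{does not depend on }G\in1+\cM .
\end{equation}
Then $r$ is odd, and there are a vector $v\ne0$ and a nonzero skew-symmetric matrix $[a_{ij}]$ such that $B_iB_jv=a_{ij}v$ for all $i,j$.
\end{prop}

\subsection{Transitivity}
Let $\cM^\perp$ be the annihilator of $\cM$ for the bilinear form $\Tr(\xi g)$ on $\End W$. Part (i) of the next lemma is the infinitesimal form of the fact that an irreducible representation is determined by its character. Part (iii) adapts the kernel-or-range argument known from Laffey's theorem on commutators of rank one, see \cite{Laffey,CLR}.

\begin{lemm}\label{lem:trans}
\begin{enumerate}[(i)]
\item Each $\xi\in\cM^\perp$ can be written as $\xi=h-h'$, where $h'y=yh$ for all $y\in\cB$.
\item If $D\in\End W$ commutes with $y\in\cB$, then $yD\in\cM$.
\item $\cM^\perp$ contains no operator of rank one. Equivalently, $\cM u=W$ and $\varphi\cM=W^*$ for all nonzero $u\in W$ and $\varphi\in W^*$.
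\end{enumerate}
\end{lemm}

\begin{proof}
(i) Let $\delta:\cR\to\End W$ be the linear map with
\[
\delta(X_i)=\xi B_i,\qquad\delta(FH)=\delta(F)H(B)+F(B)\delta(H).
\]
Then $\Tr\delta(F)=\Tr(\xi\,N(F)(B))=0$ for all $F$. If $F(B)=0$, it follows that $\Tr(\delta(F)H(B))=0$ for all $H$, so $\delta(F)=0$. Thus $\delta$ induces a derivation of $\End W$, and such a derivation is inner. So there is $h$ with $\xi y=hy-yh$ for $y\in\cB$. Put $h'=h-\xi$.

(ii) For $\xi\in\cM^\perp$ we have $\Tr(\xi yD)=\Tr((hy-yh)D)=0$.

(iii) Suppose that $0\ne u\varphi\in\cM^\perp$, so that $hy-yh=u\varphi y$ for $y\in\cB$. Since $\varphi\cB\neq0$, the operator $h$ is not a scalar. After subtracting an eigenvalue we may assume that it is singular and nonzero. Then $\ker h$ is not invariant, so there are $e\in\ker h$ and $y\in\cB$ with $0\ne hye=u(\varphi ye)$. Hence $u\in\im h$. Now $yh=hy-u\varphi y$ shows that $\im h$ is invariant under all $y\in\cB$, a contradiction.
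\end{proof}

\subsection{Elements of maximal rank}
For the rest of this section we assume \eqref{eq:T}. By homogeneity and continuity it implies that for $g\in\cL$ and $M\in\cM$
\begin{equation}\label{eq:Ts}
\Tr\big(y_1(g+sM)\cdots y_r(g+sM)\big)\quad\text{does not depend on }s\in\C .
\end{equation}
Take all $y_j=y$ and $M=y^k$, which lies in $\cM$ by Lemma~\ref{lem:trans}(ii). The coefficient of $s^r$ gives $\Tr y^{r(k+1)}=0$ for all $k\ge1$. Hence \emph{every $y\in\cB$ is nilpotent}.

Let $x$ have maximal rank among the elements of $\cB$, and define
\begin{align*}
E_x&=\ker x\cap\im x, & U_x&=\lin(\cB E_x),\\
E_x'&=\{f\in W^*x: fx=0\}, & U_x'&=\lin(E'_x\cB).
\end{align*}
All four spaces are nonzero, because $x$ is nilpotent and nonzero. We recall a standard observation (cf.\ \cite{Flanders}): if $xe=0$ and $fx=0$, then
\begin{equation}\label{eq:max}
fye=0\qquad\text{for all }y\in\cB,
\end{equation}
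since otherwise $x+sy$ would have larger rank than $x$ for small $s\ne0$. In particular
\begin{equation}\label{eq:Uim}
U_x\subseteq\im x,\qquad U_x'\subseteq W^*x .
\end{equation}

\begin{lemm}\label{lem:lines}
The number $r$ is odd. The spaces $U_x$ and $U_x'$ are one dimensional, and if they are spanned by $u$ and $\varphi$, then
\begin{equation}\label{eq:quad}
\varphi\,gyg\,u=0\qquad\text{for all }g\in\cL,\ y\in\cB .
\end{equation}
\end{lemm}

\begin{proof}
Let $e=xe_1\in E_x$ and $f=f_1x\in E_x'$ be nonzero. The operator $D=e_1f+ef_1$ satisfies $xD=Dx=ef$, so $ef\in\cM$. We use \eqref{eq:Ts} with $M=ef$. By \eqref{eq:max}, a term of the expansion vanishes if it contains $ef$ in two cyclically consecutive places.

First let all $y_j$ be equal to an element $y$ with $ye\ne0$ and $fy\ne0$. Such elements form a nonempty Zariski open subset of $\cB$. By Lemma~\ref{lem:trans}(iii) the linear form $g\mapsto fygye$ is not zero on $\cL$. If $r=2l$, the coefficient of $s^l$ is $2(fygye)^l$, which is impossible. So $r=2l+1$ with $l\ge1$. Now the coefficient of $s^l$ is $r(fygye)^{l-1}\,fygygye$, and therefore
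\begin{equation}\label{eq:yyy}
(fy)\,gyg\,(ye)=0\qquad(g\in\cL).
\end{equation}

Next take $(y_1,\dots,y_r)=(x,y,z,y,z,\dots,y,z)$ with $ye\ne0$ and $fz\ne0$. Since $xe=0$ and $fx=0$, the two places next to $x$ must be occupied by $g$. There is exactly one way to put $l$ nonconsecutive copies of $ef$ in the remaining $2l-1$ places. So the coefficient of $s^l$ is $(fzgye)^{l-1}\,fzgxgye$, and as before its last factor vanishes for all $g$. By linearity,
\[
\varphi\,gxg\,u=0\qquad(u\in U_x,\ \varphi\in U_x',\ g\in\cL).
\]
Polarization in $g$ shows that
\[
(xgu)\varphi+u(\varphi gx)\in\cM^\perp .
\]
This operator cannot have rank one. Thus for nonzero $u\in U_x$ and $\varphi\in U'_x$ we have $xgu=0$ if and only if $\varphi gx=0$. Consequently the maps
\[
\Theta_u:\cM\to\im x,\qquad g\mapsto xgu\qquad(0\ne u\in U_x)
\]
all have the same kernel. They are surjective by Lemma~\ref{lem:trans}(iii), so modulo this kernel they are isomorphisms between two fixed nonzero spaces. If $u_1,u_2\in U_x$ were linearly independent, then $\Theta_{u_1-cu_2}=\Theta_{u_1}-c\,\Theta_{u_2}$ would be an isomorphism for every $c\in\C$. This fails when $c$ is an eigenvalue of $\Theta_{u_1}\Theta_{u_2}^{-1}$. Hence $\dim U_x=1$. The same argument applied to $g\mapsto\varphi gx$ gives $\dim U'_x=1$.

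Now \eqref{eq:yyy} is \eqref{eq:quad} for $y$ in a dense subset of $\cB$, and the lemma follows.
\end{proof}

\begin{lemm}\label{lem:square}
We have $y^2U_x=0$ for all $y\in\cB$.
\end{lemm}

\begin{proof}
Let $u$ and $\varphi$ be as in Lemma~\ref{lem:lines}, and consider the power series
\[
L=\Big(1-\sum_iB_iX_i\Big)^{-1}=\sum_wB_wX_w,\qquad \gamma=\varphi Lu,
\]
where the indeterminates commute with the operators. By irreducibility $\gamma\ne0$. For $y=\sum t_iB_i$ put $\rho=\sum t_i\rho_i$ and $\lambda=\sum t_i\lambda_i$, so that $\rho^j\gamma=\varphi Ly^ju$ and $\lambda^j\gamma=\varphi y^jLu$.

\emph{Step 1.} We show that
\begin{equation}\label{eq:series}
(\rho^j\gamma)\gamma+\gamma(\lambda^j\gamma)=0\qquad(j=1,2).
\end{equation}
Polarizing \eqref{eq:quad} at $g=y^{j-1}\in\cL$ gives $\varphi y^jg'u+\varphi g'y^ju=0$ for all $g'\in\cL$. Therefore
\begin{equation}\label{eq:xi}
\varphi y^ju=0\qquad\text{and}\qquad\xi:=y^ju\varphi+u\varphi y^j\in\cM^\perp .
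\end{equation}
Write $\xi=h-h'$ as in Lemma~\ref{lem:trans}(i). Let $e\in E_x$ and $f\in E_x'$. By \eqref{eq:Uim} we have $\varphi e=0$ and $fu=0$, and hence $\xi e\in\C u\subseteq\im x$ and $f\xi\in\C\varphi\subseteq W^*x$.

Since $h'x=xh$, the operator $h$ preserves $\ker x$ and $h'$ preserves $\im x$. So $he=h'e+\xi e$ lies in $E_x$. Likewise $fh'x=0$ and $fh\in W^*x$, so $fh'=fh-f\xi$ lies in $E'_x$. For $z\in\cB$ we get $h'ze=zhe\in U_x$ and $fzh=fh'z\in U_x'$. That is,
\[
h'u\in\C u,\qquad \varphi h\in\C\varphi .
\]
Now $L^{-1}h-h'L^{-1}=\xi$ gives $L\xi L=hL-Lh'$, whence $\varphi L\xi Lu=c\gamma$ for some $c\in\C$. But $\varphi L\xi Lu$ is the left side of \eqref{eq:series}. By \eqref{eq:xi} the series $\rho^j\gamma$ and $\lambda^j\gamma$ have no constant term. Comparison of the terms of lowest degree now shows that $c=0$.

\emph{Step 2.} We show that $\gamma(0)\ne0$. Otherwise the lowest nonzero homogeneous part $\gamma_m$ has degree $m\ge1$, and \eqref{eq:series} gives
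\[
(\rho\gamma_m)\gamma_m+\gamma_m(\lambda\gamma_m)=0 .
\]
This is an identity between tensors of order $2m-1$. Apply the linear form $X_i\mapsto t_i$ to the middle tensor factor. Both summands become $(\rho\gamma_m)(\lambda\gamma_m)$, so this product is zero for all $t\in\C^n$. This is a contradiction, since both factors are nonzero for generic $t$.

\emph{Step 3.} After rescaling $u$ we can write $\gamma=(1-q)^{-1}$ with $q(0)=0$. The series $\rho q$ and $\lambda q$ have constant term $\varphi yu=0$. So \eqref{eq:leibniz} and \eqref{eq:resolvent} give $\rho^j\gamma=\gamma\,\rho^jq$ and $\lambda^j\gamma=(\lambda^jq)\gamma$ for $j=1,2$. Thus \eqref{eq:series} reads $\rho^jq=-\lambda^jq$, and
\[
\rho^2q=-\rho\lambda q=-\lambda\rho q=\lambda^2q=-\rho^2q .
\]
Hence $\varphi Ly^2u=\gamma\,\rho^2q=0$. By irreducibility $y^2u=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
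We have seen that $r$ is odd. Let $x$ have maximal rank and $U_x=\C u$. The elements $y$ of maximal rank with $yu\ne0$ form a nonempty Zariski open set $\cB_x\subseteq\cB$. For $y\in\cB_x$, Lemma~\ref{lem:square} gives $0\ne yu\in E_y$. So $\cB yu=U_y$ by Lemma~\ref{lem:lines} applied to $y$.

Polarizing Lemma~\ref{lem:square} gives $yzu=-zyu$ for all $y,z\in\cB$. Fix $y\in\cB_x$. For every $z\in\cB_x$ with $zyu\ne0$ we obtain
\[
U_z=\C yzu=\C zyu=U_y .
\]
Thus $U_z$ equals one and the same line $\C v=U_y$ for all $z$ in a nonempty Zariski open set. Any two such sets meet, so this line depends neither on $x$ nor on $y\in\cB_x$.

We may therefore choose $x$ with $U_x=\C v$ and take $u=v$. Then $\cB yv=\C v$ for all $y\in\cB_x$. Since $\cB_x$ spans $\cB$, we have $B_iB_jv=a_{ij}v$ with a nonzero matrix $[a_{ij}]$. It is skew-symmetric by Lemma~\ref{lem:square}.
\end{proof}

\section{Cancellation of cumulants in arbitrary degree}\label{sec:main}

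\subsection{The main result}

\begin{theo}\label{thm:main}
For a nonconstant polynomial $P\in\C\langle X_1,\dots,X_n\rangle$ the following are equivalent.
\begin{enumerate}[(i)]
\item $P$ exhibits strong cancellation of odd cumulants.
\item For at least one $r\ge2$ the cumulants of order $r$ cancel in $P$.
\item $P(\bY+\bZ)$ and $P(\bY-\bZ)$ have the same moments whenever the family $\bY$ is free from the family $\bZ$.
\item $P=p(Q)$, where $Q$ is a sum of commutators and $p$ is a polynomial in one variable.
\end{enumerate}
The number $r$ in \textup{(ii)} is necessarily odd. If $P$ is selfadjoint, then $Q$ can be chosen selfadjoint and $p$ real.
\end{theo}

The substance lies in (ii)$\implies$(iv). To prove it we linearize the resolvent of $P$ by means of deletion operators. This is the classical construction from the theory of rational series \cite{BR}; see \cite{HMS,LS} for linearizations in free probability.

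Let $P(0)=0$ and $d=\deg P\ge1$. On the space $V$ of polynomials of degree less than $d$ define operators
\[
A_iv=\rho_iv+v(0)\,\rho_iP\qquad(i=1,\dots,n).
\]
By \eqref{eq:leibniz} and \eqref{eq:resolvent},
\begin{equation}\label{eq:real}
\rho_i\big((1-P)^{-1}v\big)=(1-P)^{-1}A_iv\qquad(v\in V).
\end{equation}

We will use the following counting principle twice. Consider a sum over pairs $(w,S)$, where $|w|=m$ and $S$ is a set of $k\geq1$ positions in $w$, and suppose that the summand is invariant under simultaneous rotation of $w$ and $S$. Then the sum is $m/k$ times its part in which $S$ contains a prescribed position.

\begin{lemm}\label{lem:log}
For every tracial functional $\tau$ on $\cR$ and every $m\ge1$,
\[
\sum_{|w|=m}\Tr(A_w)\,\tau(X_w)=\sum_{k=1}^m\frac mk\,\tau\big((P^k)_m\big).
\]
\end{lemm}

\begin{proof}
Expand $A_w$ according to the set $S$ of positions at which the summand $v\mapsto v(0)\rho_iP$ is chosen. For $S=\emptyset$ the product lowers degrees and has trace zero. Let $|S|=k\ge1$ and $m\in S$. Cutting after each position of $S$ divides $w$ into $k$ nonempty words, and the trace is the product of the coefficients of $P$ at these words. These terms add up to $\tau((P^k)_m)$, and the counting principle supplies the factor $m/k$.
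\end{proof}

\begin{lemm}\label{lem:reduce}
Suppose that the cumulants of order $r$ cancel in $P$. Let $W\subseteq V$ be a minimal nonzero subspace invariant under $A_1,\dots,A_n$, and let $B_i=A_i|_W$. Then the tuple $B$ is nonzero, irreducible, and satisfies \eqref{eq:T}.
\end{lemm}

\begin{proof}
Irreducibility is clear. If a vector $v\ne0$ were annihilated by all $A_i$, then $(1-P)^{-1}v$ would be constant by \eqref{eq:real}, and $v$ would have degree $d$. So $B\ne0$.

We first prove that for all indices $j_1,\dots,j_r$
\begin{equation}\label{eq:TA}
\Tr(A_{j_1}G\cdots A_{j_r}G)=0\qquad(G\in1+\cM(A)).
\end{equation}
Let $G=1+N(F)(A)$. The coefficients of $N(F)$ are invariant under rotation, so there is a cyclic function $\kappa$ with
\[
1+N(F)=\sum_\alpha\tau_\kappa(X_\alpha)X_\alpha,\qquad\text{and hence}\qquad G=\sum_\alpha\tau_\kappa(X_\alpha)A_\alpha .
\]
These sums run over all words and have finitely many nonzero terms. Let $\eta$ be the indicator function of the rotation class of $j_1\dots j_r$. Differentiating \eqref{eq:mc} singles out one block $S$. The other blocks form arbitrary noncrossing partitions of the $r$ arcs into which $S$ divides the cyclic word. Therefore
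\[
\frac{d}{ds}\Big|_{s=0}\tau_{\kappa+s\eta}(X_w)=\sum_{|S|=r}\eta(w|_S)\,\tau_\kappa(X_{\alpha_1})\cdots\tau_\kappa(X_{\alpha_r}),
\]
where $\alpha_1,\dots,\alpha_r$ are the possibly empty subwords on these arcs.

If the variable $\kappa(w)$ is given weight $|w|$, the universal formula for $(P^k)_m$ is the part of weight $m$ of the universal formula for $P^k$. So it contains no cumulant of order $r$. By Lemma~\ref{lem:log} the sum $\sum_{|w|=m}\Tr(A_w)\tau_{\kappa+s\eta}(X_w)$ does not depend on $s$. We differentiate it and use the counting principle to arrange that $1\in S$. For each $m\ge r$ this yields
\[
\sum_{i_1,\dots,i_r}\eta(i_1\dots i_r)\sum_{|\alpha_1|+\dots+|\alpha_r|=m-r}\Tr(A_{i_1}A_{\alpha_1}\cdots A_{i_r}A_{\alpha_r})\prod_{l=1}^r\tau_\kappa(X_{\alpha_l})=0 .
\]
Summation over $m$ gives $\sum\eta(i_1\dots i_r)\Tr(A_{i_1}G\cdots A_{i_r}G)=0$. By cyclicity of the trace this is \eqref{eq:TA}.

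It remains to separate $W$ from the other composition factors of the $\cR$-module $V$ defined by $A$. Let $I$ be the annihilator of $W$, and let $J_1,\dots,J_b$ be the distinct annihilators of the composition factors not isomorphic to $W$. By Burnside's theorem $I,J_1,\dots,J_b$ are distinct maximal ideals, so their squares are pairwise comaximal.

Let $M=N(F)(B)\in\cM(B)$. The Chinese remainder theorem provides $F'$ with $F'-F\in I^2$ and $F'\in J_l^2$ for all $l$. By \eqref{eq:ideal} the operator $G=1+N(F')(A)$ acts as $1+M$ on the factors isomorphic to $W$, and as $1$ on all others. So the left side of \eqref{eq:TA} is a fixed positive multiple of
\[
\Tr\big(B_{j_1}(1+M)\cdots B_{j_r}(1+M)\big)
\]
plus a number which does not depend on $M$. This proves \eqref{eq:T}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(iv)$\implies$(i) follows from Theorem~\ref{thm:EL}, and (i)$\implies$(ii) is trivial.

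(ii)$\implies$(iv). Subtracting a constant, we may assume that $P(0)=0$. By Lemma~\ref{lem:reduce} and Proposition~\ref{prop:rigid}, the number $r$ is odd and there is a nonzero $v\in V$ with $A_iA_jv=a_{ij}v$, where $[a_{ij}]$ is nonzero and skew-symmetric. Put $Q=\sum a_{ij}X_iX_j$ and $F=(1-P)^{-1}v$. By \eqref{eq:real} we have $\rho_i\rho_jF=a_{ij}F$, so
\[
F=F_0+F_1+\sum_{i,j}(\rho_i\rho_jF)X_iX_j=F_0+F_1+FQ .
\]
Multiplying by $1-P$ on the left gives
\[
v(1-Q)=(1-P)(F_0+F_1).
\]
Suppose that $F_1\ne0$. Then $v_\tp Q=P_\tp F_1$, and hence $v_\tp\,\rho_jQ\in\C P_\tp$ for every $j$. So the linear forms $\rho_jQ=\sum_ia_{ij}X_i$ span a space of dimension at most one. This is impossible, because a nonzero skew-symmetric matrix has rank at least two. Thus $F_1=0$ and $F_0\neq0$, and
\[
1-P\in\cR(1-Q).
\]

The same applies to $P/t$ for every $t\in\C\setminus\{0\}$. So there are nonzero sums of commutators $Q_t$ with $t-P\in\cR(1-Q_t)$. Each $Q_t$ is a right factor of $P_\tp$ of degree two, and is therefore proportional to $Q$. Hence
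\begin{equation}\label{eq:div}
P-t\in\cR(Q-\mu_t)\qquad\text{for some }\mu_t\in\C .
\end{equation}

Choose a homogeneous basis $H^{(0)}=1,H^{(1)},H^{(2)},\dots$ of a graded complement of $\cR Q$ in $\cR$. Since right multiplication by $Q$ is injective, induction on the degree shows that it is a basis of $\cR$ as a right $\C[Q]$-module. Write $P=\sum_lH^{(l)}p_l(Q)$. Then \eqref{eq:div} says that
\[
p_0(\mu_t)=t,\qquad p_l(\mu_t)=0\quad(l\ge1).
\]
By the first equation there are infinitely many distinct $\mu_t$. So $p_l=0$ for $l\ge1$, and $P=p_0(Q)$.

If $P$ is selfadjoint, then $P_\tp=P_\tp^*$ shows that $Q^*=cQ$, where necessarily $|c|=1$. After rescaling, $Q$ is selfadjoint. Since its powers are linearly independent, the coefficients of $p$ are then real.

(i)$\iff$(iii). Let $\bY$ be free from $\bZ$, and let $\kappa$ and $\kappa'$ be their cumulants. The cumulants of $\bY\pm\bZ$ are
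\[
\kappa^\pm(w)=\kappa(w)+(\pm1)^{|w|}\kappa'(w).
\]
They agree on words of even length, so (i) implies (iii).

Conversely, any two families have copies which are free from each other. So (iii) and Lemma~\ref{lem:dense}, applied first to $\kappa$ and then to $\kappa'$, give $\tau_{\kappa^+}(P^k)=\tau_{\kappa^-}(P^k)$ for all cyclic functions $\kappa,\kappa'$. Every pair of cyclic functions which agree on words of even length has the form $(\kappa^+,\kappa^-)$. This proves (i).
\end{proof}

\subsection{The orders which can cancel}
The order $r=1$ is exceptional, but it is easy to treat. Together with Theorem~\ref{thm:main} this gives a complete list of possibilities.

\begin{cor}
Let $P$ be selfadjoint and nonconstant. The set of all $r$ such that the cumulants of order $r$ cancel in $P$ is
\begin{enumerate}[(i)]
\item the set of odd numbers, if $P$ is a polynomial in one sum of commutators;
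\item $\{1\}$, if $P$ is not of this form but $P(X_1+c_1,\dots,X_n+c_n)=P$ for all $c\in\mathbb R^n$;
\item empty otherwise.
\end{enumerate}
The three cases occur for $i[X_1,X_2]$, $[[X_1,X_2],X_3]$ and $X_1$, respectively.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main} it suffices to show that the first cumulants cancel exactly when $P$ is translation invariant. Translation by $c$ adds $c$ to the first cumulants and leaves all others unchanged, so invariance implies cancellation.

Conversely, let the first cumulants cancel and let $\bY$ be a tuple of selfadjoint matrices. Then $\Tr(P(\bY+c)^2)$ does not depend on $c\in\mathbb R^n$. So the polynomial map $c\mapsto P(\bY+c)$ is bounded, and hence constant. As the matrices are arbitrary, $P$ is translation invariant.
\end{proof}

\subsection{Joint distributions}
Every sum of commutators cancels odd cumulants, but two linearly independent ones never do so jointly. More generally we have the following.

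\begin{cor}
Let $P^{(1)},\dots,P^{(m)}\in\cR$ be nonconstant and let $r\ge2$. The cumulants of order $r$ are absent from the universal formulas for all mixed moments of $P^{(1)},\dots,P^{(m)}$ if and only if $r$ is odd and all $P^{(j)}$ are polynomials in the same sum of commutators.
\end{cor}

\begin{proof}
Sufficiency is Theorem~\ref{thm:EL}. Conversely, by Theorem~\ref{thm:main} the number $r$ is odd, and $P^{(1)}$, $P^{(j)}$ and $P^{(1)}P^{(j)}$ are polynomials in sums of commutators $Q$, $Q'$ and $Q''$, respectively. The highest parts give $Q^k(Q')^l=c\,(Q'')^{k+l}$ with $k,l\ge1$. Comparing the left and the right factors of degree two, we see that $Q$ and $Q'$ are both proportional to $Q''$.
\end{proof}

\subsection{Free families and free infinite divisibility}
By Theorem~\ref{thm:main}, a nonconstant selfadjoint homogeneous polynomial with strong cancellation equals $\pm Q^k$ for a selfadjoint sum of commutators $Q$. In particular its degree is even. Both $Q$ and $Q^2$ preserve free infinite divisibility \cite[Theorem~4.4 and Section~4.3]{EL21}. So the counterexamples of \cite{Zhao} in degree four and in odd degrees have no analogue for strong cancellation. We do not discuss higher powers here.

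\begin{Rem}\label{rem:free}
None of the three conditions on free families in \cite[Theorem~4.4]{EL21} can be added to Theorem~\ref{thm:main}. Let $F$ be any selfadjoint polynomial and let the variables be free.
\begin{enumerate}[1.]
\item The law of $F(i[X_1,X_2],i[X_3,X_4],\dots)$ does not depend on odd cumulants, because its arguments are free and each of them has this property \cite{NS98}.
\item The polynomial $[X_1,X_2]\,F(X_3,\dots,X_n)\,[X_1,X_2]$ preserves free infinite divisibility by \cite[Proposition~4.8]{EL21}.
\item The law of $i[X_1,F(X_2,\dots,X_n)]$ is symmetric, being that of a free commutator.
\end{enumerate}
Each of these classes thus contains a series of examples parametrized by an arbitrary noncommutative polynomial. Strong cancellation, by contrast, leaves only the choice of a skew-symmetric matrix and of a polynomial in one variable.
\end{Rem}

\end{document}
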